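\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}

\DeclareMathOperator{\cc}{cc}
\def\k{\mathbf{k}}
\def\C{\mathcal{C}}

\begin{document}
\title[Short proofs on combinatorial rigidity]{Short proofs on the
combinatorial rigidity of reducible simplicial $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim listed the reducible simplicial $3$-polytopes that can possibly
be determined by their graded Betti numbers, and showed that certain members
of the list are so determined. We give short, self-contained proofs of both
theorems. The first comes from one quadratic function of the vertex degrees,
and the second from an injection of $4$-belts into non-edges. No
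classification theorem or computer enumeration is quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ}, has
a torus action whose orbit space is the dual of a simplicial polytope $P$.
Choi, Panov and Suh \cite{CPS} proved that the cohomology ring of the manifold
determines the graded Betti numbers of $P$. One is thus led to ask when these
numbers determine $P$; see the survey \cite{CMS}. We define them by Hochster's
formula
\[
\beta_{i,j}(P)=\sum_{W\subset V,\ |W|=j}
\dim_{\k}\widetilde H_{j-i-1}(P|_W;\k).
\]
Here $\k$ is a field, $V$ is the vertex set, and $P|_W$ is the subcomplex of
the boundary of $P$ induced on $W$. Combinatorially equivalent polytopes are
regarded as equal.

\begin{defn}
A simplicial polytope is \emph{combinatorially rigid}, or \emph{rigid} for
short, if no other simplicial polytope has the same graded Betti numbers.
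\end{defn}

The number $n$ of vertices and the dimension are the largest values of $j$ and
of $j-i$ with $\beta_{i,j}\ne0$. So we may work in one dimension, and
\emph{polytope} will mean simplicial $3$-polytope. By Steinitz's theorem
\cite[Chapter 13]{Gr}, the boundaries of these polytopes are exactly the
simplicial complexes homeomorphic to the $2$-sphere. Their triangles are called
\emph{faces}; there are $2n-4$ faces and $3n-6$ edges. Put
\[
b_j(P)=\sum_{W\subset V,\ |W|=j}\bigl(\cc(P|_W)-1\bigr),
\]
where $\cc$ counts connected components and $\cc(\emptyset)=0$. For
$\emptyset\ne W\ne V$, Alexander duality gives $\widetilde H_2(P|_W;\k)=0$ and
\begin{equation}\label{eq:dual}
\dim_\k\widetilde H_1(P|_W;\k)=\cc(P|_{V\setminus W})-1 .
\end{equation}
Hence knowing all $\beta_{i,j}(P)$ is equivalent to knowing $n$ and all
$b_j(P)$.

To form a \emph{connected sum} of $P_1$ and $P_2$, remove a face from each and
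glue the two boundary triangles by any of the six bijections. The set of all
polytopes obtained in this way is $\C(P_1\#P_2)$. When it has a single element,
that element is written $P_1\#P_2$. A polytope is \emph{reducible} if it is a
connected sum, that is, if some $3$-cycle of its graph does not bound a face.
Otherwise it is \emph{irreducible}.

We use the notation of \cite{CK}. The tetrahedron, octahedron and icosahedron
are $T_4$, $O_6$ and $I_{12}$, and $B_n$ is the bipyramid over an $(n-2)$-gon.
Thus $B_5=T_4\#T_4$ and $B_6=O_6$. If $X$ is the cube $C_8$ or the dodecahedron
$D_{20}$, then $\xi_1(X)$ is obtained by coning each facet of $X$ from its
center, and $\xi_2(X)$ is the barycentric subdivision of the boundary of $X$.
The two main results of Choi and Kim \cite{CK} are as follows.

\begin{thm}\label{thm:necessary}
Every rigid reducible polytope other than $T_4\#T_4\#T_4$ has the form
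$P_1\#P_2$ with $P_1\in\{T_4,O_6,I_{12}\}$ and
\[
P_2\in\{T_4,O_6,I_{12},\xi_1(C_8),\xi_2(C_8),\xi_1(D_{20}),\xi_2(D_{20})\}
\cup\{B_n:n\ge7\}.
\]
\end{thm}

\begin{thm}\label{thm:rigid}
The sums $T_4\#T_4$ and $T_4\#I_{12}$ are rigid, and so are $T_4\#B_n$ and
$O_6\#B_n$ for every $n\ge6$.
\end{thm}

The proofs in \cite{CK} are the only earlier ones that we know. There,
Theorem~\ref{thm:necessary} is obtained by treating two, three, and at least
four irreducible summands separately, and then quoting Fleischner and Imrich
\cite{FI} for the classification of face-transitive polytopes. We observe
instead that $\deg v-2$ is additive under gluing. The sum of its squares then
handles every decomposition at once, whether or not the summands are
irreducible. The small classification that remains is proved directly.

Theorem~\ref{thm:rigid} rests in \cite{CK} on two inductive bounds for the
number of $4$-belts, whose base cases come from a computer enumeration of the
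polytopes with at most nine vertices. We replace the two inductions and the
enumeration by one injection.

Several ingredients are not ours. Lemma~\ref{lem:sum} is the connected sum
formula of \cite{CK0}, which we reprove. Comparing degrees along the glued
triangle is the idea of a lemma in \cite{CK} credited there to Y.~S.~Kwon. The
list of types in Proposition~\ref{prop:list} is the classical computation for
Archimedean solids in dual form (see \cite{DM} for a combinatorial treatment),
and Lemma~\ref{lem:unique} is a standard monodromy argument. The strategy of
counting $4$-belts, the bound in Theorem~\ref{thm:max}, the idea of cutting
along a belt, and fact (c) of Section~\ref{sec:max} all come from \cite{CK}.
Extremal counts of $4$-cycles in triangulations go back to Hakimi and
Schmeichel \cite{HS}.

Section~\ref{sec:necessary} contains the whole proof of
Theorem~\ref{thm:necessary}. Section~\ref{sec:max} bounds the number of
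$4$-belts, and Section~\ref{sec:rigid} deduces Theorem~\ref{thm:rigid}.

\section{The necessary condition}\label{sec:necessary}

For a polytope $P$ with $n$ vertices, let $c_P(t)=\sum_{j=0}^n b_{n-j}(P)t^j$.

\begin{lem}\label{lem:sum}
Let $P\in\C(P_1\#P_2)$, where $P_i$ has $n_i$ vertices. Then $P$ has
$n=n_1+n_2-3$ vertices, and
\[
c_P(t)=(1+t)^{n_2-3}c_{P_1}(t)+(1+t)^{n_1-3}c_{P_2}(t)+t^3(1+t)^{n-3}.
\]
In particular, if $P$ is rigid, then every gluing of $P_1$ and $P_2$ gives $P$.
\end{lem}
\begin{proof}
Let $V_i$ be the vertex set of $P_i$, so that $F=V_1\cap V_2$ is the glued
triangle. For $W\subset V_1\cup V_2$ we have
\[
\cc(P|_W)-1=\bigl(\cc(P_1|_{W\cap V_1})-1\bigr)
+\bigl(\cc(P_2|_{W\cap V_2})-1\bigr)+\varepsilon .
\]
Here $\varepsilon=1$ if $W$ misses $F$. If $W$ meets $F$, then exactly one
component from each side is merged, and $\varepsilon=0$. Multiply by
$t^{n-|W|}$ and sum over $W$.
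\end{proof}

Call a polytope \emph{regular} if all its vertices have the same degree, and
\emph{homogeneous} if the sum of the degrees of the three vertices of a face is
the same for all faces. The next lemma is the key step. Its summands may be
reducible.

\begin{lem}\label{lem:key}
If $P\in\C(A\#B)$ is rigid, then $A$ and $B$ are homogeneous and one of them is
regular.
\end{lem}
\begin{proof}
Give each vertex $v$ of a polytope the positive weight $\deg v-2$, and let
$\sigma$ be the sum of the squares of all weights. When two vertices are
identified in a connected sum, their weights add. So if vertices of weights
$x_1,x_2,x_3$ in $A$ are glued to vertices of weights $y_1,y_2,y_3$ in $B$,
then Lemma~\ref{lem:sum} gives
\[
\sigma(P)=\sigma(A)+\sigma(B)+2(x_1y_1+x_2y_2+x_3y_3).
\]
Thus $x_1y_1+x_2y_2+x_3y_3$ is the same for all gluings. Exchanging the first
two vertices of the face of $B$, we find that
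\[
(x_1-x_2)(y_1-y_2)=0
\]
for every edge of $A$ and every edge of $B$. Hence in one summand, say $A$,
adjacent vertices always have equal weights. Then $A$ is regular, of weight
$x>0$, and $x(y_1+y_2+y_3)$ is the same for all faces of $B$.
\end{proof}

A homogeneous polytope has the following property.
\begin{itemize}
\item[$(*)$] If two faces share an edge, then their remaining vertices have
equal degrees.
\end{itemize}
All its faces therefore have the same triple of degrees $x\le y\le z$. We call
$(x,y,z)$ its \emph{type}.

\begin{lem}\label{lem:unique}
Two homogeneous polytopes $K$ and $L$ of the same type are equal.
\end{lem}
\begin{proof}
A \emph{chart} on a face $F$ of $K$ is a degree-preserving bijection $\varphi$
from $F$ to a face of $L$. Charts exist because the types agree. Let $F'$ be the
other face on an edge $e$ of $F$. By $(*)$, there is a unique chart on $F'$ that
agrees with $\varphi$ on $e$ and maps $F'$ to the other face of $L$ on
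$\varphi(e)$. So charts can be transported along walks in the dual graph of $K$.

Crossing an edge and crossing back restores a chart. So does walking once
around a vertex $v$, since $\deg\varphi(v)=\deg v$. As the sphere is simply
connected, every closed walk can be made trivial by inserting and deleting
walks of these two kinds. Transporting one chart therefore gives a well-defined
chart on every face. The charts on the faces around a vertex $v$ agree at $v$,
and they map these faces bijectively to the faces around the image of $v$.
Together they form a simplicial covering map from the boundary of $K$ to that of
$L$. The latter is simply connected, so this map is an isomorphism.
\end{proof}

\begin{prop}\label{prop:list}
A homogeneous polytope either has type $(3,y,y)$ or appears in the following
table, in which $z\ge4$.
\[
\begin{array}{c|c|c|c|c|c}
(4,4,z)&(4,6,6)&(4,6,8)&(4,6,10)&(5,5,5)&(5,6,6)\\ \hline
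B_{z+2}&\xi_1(C_8)&\xi_2(C_8)&\xi_2(D_{20})&I_{12}&\xi_1(D_{20})
\end{array}
\]
The types $(3,3,3)$ and $(3,4,4)$ belong to $T_4$ and $B_5$. In particular, the
regular polytopes are $T_4$, $O_6$ and $I_{12}$.
\end{prop}
\begin{proof}
Around a vertex of degree $x$, the degrees of the neighbors alternate between
$y$ and $z$, and similarly for the other two degrees. So if one entry of the
type is odd, the other two are equal. Next, summing $1/\deg v$ over all pairs
of a face and one of its vertices $v$ gives $n=(2n-4)(1/x+1/y+1/z)$. Hence
\[
1/x+1/y+1/z>1/2,
\]
and $x\le5$. If $x=3$, then $y=z$. If $x=5$, then $y=z\in\{5,6\}$. If $x=4<y$,
then $y$ and $z$ are even and $1/y+1/z>1/4$, so $y=6$ and $z\in\{6,8,10\}$. Only
$x=y=4$ remains. Each named polytope has the stated type, and
Lemma~\ref{lem:unique} shows that it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
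Let $P$ be rigid and reducible.

\emph{Case 1: $P$ has no vertex of degree $3$.} By Lemma~\ref{lem:key},
$P=A\#B$ with $A$ regular and $B$ homogeneous. Neither summand has a vertex of
degree $3$, since gluing along a face that misses it would give such a vertex in
$P$. Proposition~\ref{prop:list} finishes this case.

\emph{Case 2: $P$ has a vertex $v$ of degree $3$.} Then $P=T_4\#B$, where $B$
is obtained by deleting $v$, and $B$ is homogeneous by Lemma~\ref{lem:key}. If
$B$ is in the table, or is $T_4$, or is $B_5=T_4\#T_4$, we are done. Otherwise
$B$ has type $(3,y,y)$ with $y\ge5$.

Let $pqr$ be the face of $B$ to which $v$ is attached, where $p$ has degree $3$
in $B$, and let $s$ be the third neighbor of $p$ in $B$. The vertices $q,r,s$
have degree $y$ in $B$. A face of $B$ that misses $p$ contains another vertex
$u$ of degree $3$, and $u$ still has degree $3$ in $P$. Deleting $u$ from $P$
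therefore gives a polytope $R$ with $P=T_4\#R$, and $R$ is also homogeneous by
Lemma~\ref{lem:key}. Applying $(*)$ to the faces $pqv$ and $pqs$ of $R$, we get
\[
3=\deg_R v=\deg_R s\ge y-1\ge4,
\]
a contradiction.
\end{proof}

\section{A bound on $b_{n-4}(P)$ for irreducible polytopes}\label{sec:max}

For an irreducible polytope $P$ with $n$ vertices, write $q(P)=b_{n-4}(P)$. A
\emph{$4$-belt} is a $4$-cycle without chords, and its \emph{diagonals} are its
two pairs of opposite vertices.

\begin{lem}\label{lem:q}
If $P$ is irreducible, then $c_P(t)=q(P)t^4+O(t^5)$. We have $q(T_4)=-1$, and
for $P\ne T_4$ the number of $4$-belts of $P$ is $q(P)$.
\end{lem}
\begin{proof}
Directly, $c_{T_4}(t)=-t^4$. Let $n>4$. Then $b_n(P)=0$, and \eqref{eq:dual}
gives $b_{n-j}(P)=\sum_{|W|=j}\dim_\k\widetilde H_1(P|_W;\k)$ for $1\le j\le4$.
Every $3$-cycle bounds a face. So for $|W|\le4$ the summand is $1$ if $P|_W$ is
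a $4$-belt, and $0$ otherwise.
\end{proof}

A $4$-belt of $B_n$, $n\ge6$, consists either of the two apexes and two
non-adjacent vertices of the equator or, when $n=6$, of the equator itself.
Hence
\begin{equation}\label{eq:bip}
q(O_6)=3,\qquad q(B_n)=\binom{n-2}2-(n-2)=\binom{n-3}2-1\quad(n\ge7).
\end{equation}

\emph{In the rest of this section, $P$ is irreducible and $P\ne T_4$.} A
$4$-cycle cuts the sphere into two open discs, its \emph{sides}. If
non-adjacent vertices $u,v$ have at least two common neighbors $w$, then the
paths $uwv$ cut the sphere into open discs, the \emph{lunes} of $\{u,v\}$. These
are the sides of $4$-cycles $uxvy$ that contain no common neighbor of $u$ and
$v$. We need four facts. The first three use that every $3$-cycle bounds a face.

\begin{enumerate}
\item[(a)] Every vertex has degree at least $4$, and its link has no chord. As
the degrees sum to $6n-12$, we have $n\ge6$. If $n=6$, then $P$ is regular and
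$P=O_6$.
\item[(b)] A side of a $4$-cycle contains no vertex if and only if it contains
a chord.
\item[(c)] A side of a $4$-cycle $uxvy$ contains exactly one vertex if and only
if it contains a common neighbor of $u,v$ and a common neighbor of $x,y$.
Indeed, a lone vertex is adjacent to all of $u,x,v,y$ by (a). Conversely, two
paths $uwv$ and $xw'y$ in the same side must meet, so $w=w'$, and the four
triangles at $w$ are faces.
\item[(d)] Say that a $4$-belt $C$ \emph{crosses} a $4$-belt $S$ if $C$ has a
vertex in each side of $S$. Then some diagonal of $S$ has a common neighbor in
each side of $S$. Indeed, those two vertices of $C$ are non-adjacent, so they
form a diagonal of $C$. The other diagonal of $C$ is adjacent to both, so it
lies on $S$ and is a diagonal of $S$.
\end{enumerate}

Call a $4$-belt \emph{splitting} if no $4$-belt crosses it and each of its sides
contains at least two vertices.

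\begin{lem}\label{lem:inj}
If $P$ has a splitting $4$-belt, then $q(P)\le\binom{n-5}2+2$.
\end{lem}
\begin{proof}
Let $S$ be splitting, with sides $U_1$ and $U_2$ containing $r_1$ and $r_2$
vertices. Let $C\ne S$ be a $4$-belt. It has vertices in exactly one side of
$S$; let $U_a$ be the other side. Since $S$ has no chord, $U_a$ is disjoint from
$C$. So $U_a$ lies in one side of $C$, which we call \emph{outer}. The outer
side contains at least two vertices. By (c), we can choose a diagonal $\psi(C)$
of $C$ that has no common neighbor there. Thus the outer side of $C$ is the lune
of $\psi(C)$ containing $U_a$.

The pair $\psi(C)$ is not a diagonal of $S$. If it were, the other two vertices
of $S$ would be common neighbors of $\psi(C)$ in the closure of the outer side.
They would then lie on $C$, giving $C=S$. So $\psi(C)$ has a vertex in one side
of $S$ and none in $U_a$. It follows that $\psi(C)$ determines $a$, hence the
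outer side of $C$, hence $C$.

Thus $\psi$ maps the $4$-belts other than $S$ injectively to pairs of
non-adjacent vertices, of which there are $\binom n2-(3n-6)=\binom{n-3}2$. Its
image omits the two diagonals of $S$ and the $r_1r_2$ pairs with one vertex in
each side of $S$. Since $r_1,r_2\ge2$ and $r_1+r_2=n-4$, we obtain
\[
q(P)\le1+\binom{n-3}2-2-2(n-6)=\binom{n-5}2+2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:max}
If $P$ is irreducible and is neither $T_4$ nor a bipyramid, then
$q(P)\le\binom{n-5}2+2$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:inj}, we may assume that $P$ has no splitting $4$-belt.

We claim that no two non-adjacent vertices $u,v$ have four or more common
neighbors. Suppose they do. Some lune $U$ of $\{u,v\}$ contains a vertex, since
otherwise $P$ is a bipyramid by (b). Let $S=uxvy$ be the boundary of $U$. The
other side $U'$ of $S$ contains at least two common neighbors of $u,v$. So $S$
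is a $4$-belt by (b). By (c), $U$ contains at least two vertices, and $U'$
contains no common neighbor of $x,y$. Also, $U$ contains no common neighbor of
$u,v$. By (d), $S$ is splitting, a contradiction.

The claim and (d) show that no $4$-belt crosses another. So every $4$-belt has a
side with just one vertex, and is therefore the link of a vertex of degree $4$.

No two vertices $p,p'$ of degree $4$ are adjacent. Otherwise their links would
be $p'xuy$ and $pxvy$, where $pp'x$ and $pp'y$ are the faces on the edge $pp'$.
By (a), $x$ is not adjacent to $y$, and $u$ is not adjacent to $p'$, so that
$u\ne v$. Then $u,p,p',v$ are four common neighbors of $x,y$, against the claim.

Each of the $2n-4$ faces thus has at most one vertex of degree $4$. Since
$n\ge6$,
\[
q(P)\le\frac{2n-4}4\le n-4\le\binom{n-5}2+2.\qedhere
\]
\end{proof}

\section{Rigid connected sums}\label{sec:rigid}

The automorphism groups of $T_4$ and $O_6$ are transitive on ordered faces, and
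those of $B_n$ and $I_{12}$ are transitive on faces. So each sum in
Theorem~\ref{thm:rigid} is independent of the gluing, and it is enough to
recover the two summands from the Betti numbers.

\begin{lem}\label{lem:two}
Let $Q$ be a connected sum of two irreducible polytopes $Q_1$ and $Q_2$. If $P$
has the same graded Betti numbers as $Q$, then $P\in\C(P_1\#P_2)$ for some
irreducible $P_1,P_2$ with $q(P_1)+q(P_2)=q(Q_1)+q(Q_2)$.
\end{lem}
\begin{proof}
Every polytope is an iterated connected sum of some number $\ell\ge1$ of
irreducible ones. Lemmas~\ref{lem:sum} and~\ref{lem:q} give
$c_P(t)=(\ell-1)t^3+O(t^4)$ by induction on $\ell$. For $\ell=2$, they also show
that the coefficient of $t^4$ is $q(P_1)+q(P_2)+n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $P$ have the Betti numbers of one of the listed sums. Write
$P\in\C(P_1\#P_2)$ as in Lemma~\ref{lem:two}, where $P_i$ has $n_i$ vertices and
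$n_1\le n_2$.

Consider first $T_4\#I_{12}$. The icosahedron is irreducible and has no
$4$-belt, so $q(P_1)+q(P_2)=-1$. By Lemma~\ref{lem:q}, $P_1=T_4$, and $P_2$ has
$12$ vertices and no $4$-belt. By (a), every degree in $P_2$ is at least $5$.
The degrees sum to $60$, so $P_2$ is regular and $P_2=I_{12}$.

For the other sums, put $m_i=n_i-3$ and $d_i=\binom{m_i}2-q(P_i)$. By
Lemma~\ref{lem:two}, the Betti numbers determine
\[
m=m_1+m_2\qquad\text{and}\qquad
D=\binom m2-q(P_1)-q(P_2)=m_1m_2+d_1+d_2 .
\]
We have $(m_i,d_i)=(1,1)$ for $T_4$ and $(m_i,d_i)=(3,0)$ for $O_6$. In all
other cases $m_i\ge4$ by (a). Then $d_i=1$ if $P_i$ is a bipyramid, by
\eqref{eq:bip}, and $d_i\ge2m_i-5\ge3$ if it is not, by Theorem~\ref{thm:max}.
This leaves the following possibilities.
\[
\begin{array}{c|c|c|l}
P_1&P_2&m&\quad D\\ \hline
T_4&T_4&2&=3\\
T_4&O_6&4&=4\\
T_4&B_{n_2},\ n_2\ge7&\ge5&=m+1\\
O_6&O_6&6&=9\\
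O_6&B_{n_2},\ n_2\ge7&\ge7&=3m-8\\ \hline
T_4&\text{any other}&\ge5&\ge m+2(m-1)-5=3m-7\\
O_6&\text{any other}&\ge7&\ge3(m-3)+3=3m-6\\
n_1\ge7&\text{any}&\ge8&\ge4(m-4)+2\ge3m-6
\end{array}
\]
The first five rows are the sums in question. No two of them share a pair
$(m,D)$, and they satisfy $D\le3m-8$ whenever $m\ge5$. In the last three rows,
$m\ge5$ and $D\ge3m-7$. So the pair $(m,D)$ of a listed sum determines its row,
and $m$ then determines $P_1$ and $P_2$.
\end{proof}

\section{Further questions}

The arguments above do not decide the remaining candidates in
Theorem~\ref{thm:necessary}, so they leave the following problem of \cite{CK}
where it was.

\begin{prob}
Which of the sums in Theorem~\ref{thm:necessary} that are not covered by
Theorem~\ref{thm:rigid} are rigid?
\end{prob}

The proof of Theorem~\ref{thm:necessary} uses rigidity only through the last
sentence of Lemma~\ref{lem:sum}. This suggests a question with no Betti numbers
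in it.

\begin{prob}
In dimensions above three, classify the reducible simplicial polytopes $P$ such
that $\C(A\#B)=\{P\}$ whenever $P\in\C(A\#B)$.
\end{prob}

\end{document}
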